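# Entropy in Cartan–Hadamard manifolds: the sharp bound without mean convexity, and a dimension-free gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein and Bhattacharya proved a sharp, rigid lower bound for the entropy of closed hypersurfaces in Cartan–Hadamard manifolds, assuming mean convexity in dimensions three and higher. We remove that assumption. We also show that a closed submanifold of any dimension and codimension has entropy greater than $16/15$. This follows from a Euclidean theorem: every self-shrinking integral varifold other than a multiplicity-one plane has Gaussian area greater than $16/15$. Finally, we characterize the Brakke flows of finite initial entropy along which entropy is monotone, without any lower curvature bound.

## 1. Introduction

Throughout, $(M,g)$ is a Cartan–Hadamard manifold and $\kappa\ge0$ is any number with $\sec_g\le-\kappa^2$. Let $K_{n,\kappa}(t,\rho)$ be the heat kernel of the $n$-dimensional simply connected space form of curvature $-\kappa^2$. Following [BB], the entropy of a Radon measure $\mu$ on $M$ is
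$$\lambda^\kappa[\mu]=\sup_{x_0\in M,\ t>0}\int K_{n,\kappa}(t,d(x,x_0))\,d\mu(x).$$
We identify an $n$-dimensional submanifold with its volume measure. In Euclidean space, $\lambda=\lambda^0$ is the Colding–Minicozzi entropy [CM1]. The numbers $\Lambda_n=\lambda[\mathbb S^n]$ satisfy
$$\Lambda_1>\tfrac32>\Lambda_2>\Lambda_3>\cdots,\qquad \Lambda_n\to\sqrt2 .$$

A *shrinker* is a nonzero integral $n$-varifold $V$ in $\mathbb R^N$ with finite entropy and generalized mean curvature $H=-x^\perp/2$. Its Gaussian area is
$$F[V]=(4\pi)^{-n/2}\int e^{-|x|^2/4}\,d\|V\|.$$

### Previous results

*Hypersurfaces.* Closed hypersurfaces of $\mathbb R^{n+1}$ have entropy at least $\Lambda_n$, by Bernstein–Wang [BW] for $2\le n\le6$ and Zhu [Zhu] for all $n$. Bernstein–Bhattacharya [BB, Theorem 1.2] proved this, with rigidity, in Cartan–Hadamard manifolds, provided that $n\le2$ or the hypersurface is mean convex. They suggested that this restriction is technical.

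*Higher codimension.* White's regularity theorem [W2] gives a non-explicit gap above $1$ that depends on the dimensions; compare the bound $1+\epsilon(n)$ in [BB, Proposition 6.7]. The sharp bound conjectured in [CM2] is known for self-shrinking projective planes [B2] and two-spheres [Wa].

For closed minimal submanifolds of spheres, explicit volume gaps go back to Cheng–Li–Yau [CLY]; see [GL, WX] for recent improvements. The sharp bound for minimal *hypersurfaces* of spheres is the subject of the preprint [O]. To my knowledge, no gap independent of both dimension and codimension was known, for shrinkers or for minimal cones.

*Monotonicity.* By [BB, Theorem 1.1], $\lambda^\kappa$ is nonincreasing along locally smooth mean curvature flows that have both exponential volume growth and a lower Ricci bound along the flow. The Ricci bound is used there to bound the Laplacian of the distance function.

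### New results

**Theorem 1.** *Let $\Sigma^n\subset M$ be a nonempty closed embedded submanifold, $n\ge1$.*

*(a) In every dimension and codimension, $\lambda^\kappa[\Sigma]>16/15$.*

*(b) If $\dim M=n+1\ge3$, then $\lambda^\kappa[\Sigma]\ge\Lambda_n$. Equality holds if and only if $\kappa=0$ and $\Sigma$ bounds a domain isometric to a closed Euclidean ball.*

Part (a) is new even in Euclidean space. It rests on the following theorem.

**Theorem 2.** *For all $n$ and $N$, a shrinker $V$ with $F[V]\le16/15$ is a multiplicity-one plane.*

A stationary integral cone is a shrinker, and its Gaussian area equals its density. Applying Theorem 2 to cones, and using Allard's regularity theorem, gives the following.

**Corollary.** *A closed minimal immersion of an $m$-manifold into a unit sphere of any dimension is either an embedded great sphere or has volume greater than $\frac{16}{15}|\mathbb S^m|$. A stationary integral varifold is smooth near every point of density at most $16/15$.*

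I do not obtain the sharp constant in higher codimension. Round spheres show that $16/15$ cannot be replaced by a universal constant larger than $\sqrt2$ in Theorem 1(a) or Theorem 2.

For the last theorem, fix $o\in M$ and put $r=d(\cdot,o)$ and $B_R=\{r<R\}$.

**Theorem 3.** *Let $(\mu_t)_{t\in[0,T]}$ be an integral $n$-dimensional Brakke flow in $M$. Then $\lambda^\kappa[\mu_t]$ is nonincreasing if either of the following holds.*

*(a) The function $v(R)=2+\int_0^T\mu_t(B_R)\,dt$ satisfies $\displaystyle\int_1^\infty\frac{R\,dR}{\log v(R)}=\infty$.*

*(b) On $\bigcup_t\operatorname{spt}\mu_t\setminus B_1$ we have $\Delta r\le k(r)$, where $k$ is positive and nondecreasing and $\int_1^\infty dr/k(r)=\infty$.*

*If $\lambda^\kappa[\mu_0]<\infty$, condition (a) is also necessary.*

Condition (a) involves no lower curvature bound, and (b) involves no volume bound. By Laplacian comparison, (b) holds for every flow if $\mathrm{Ric}\ge-C(1+r^2)\log^2(e+r)$ on $M$. The exponent of this logarithm cannot be increased; see the end of Section 3.

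## 2. Proof of Theorem 2

We compare the heat semigroup of the shrinker with the Mehler kernel. Comparisons of this kind originate in [CLY], and S. Wang [Wa, Lemma 3.1] used this kernel on smooth closed shrinking surfaces. Those arguments take a trace, which introduces the dimension. We use operator norms instead, together with an approximate form of the classical Ornstein–Uhlenbeck identity $\nabla T_t=e^{-t}T_t\nabla$.

### 2.1. The heat semigroup

Write $F=F[V]$ and $\varepsilon=F-1\le1/15$. Dilate $V$ by $1/\sqrt2$, so that $H=-x^\perp$. The measure
$$d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}\,d\|V\|$$
has total mass $F$. Let $P=P_x$ be the orthogonal projection onto the approximate tangent plane at $x$, and let $P^\perp=I-P$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ applied to functions refer to $L^2(\gamma)$. Operators act componentwise on vector- and matrix-valued functions.

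Let $\mathcal C$ be the space of smooth functions on $\mathbb R^N$ all of whose derivatives grow at most polynomially. Finite entropy gives $\|V\|(B_R(x))\le CR^n$ for all $x$ and $R$. The first variation formula therefore yields
$$\int\operatorname{tr}(P\,DX)\,d\gamma=\int x\cdot X\,d\gamma\qquad(X\in\mathcal C^N).\tag{2.1}$$
For $f\in\mathcal C$ put
$$\nabla f=P\,Df,\qquad Lf=\operatorname{tr}(P\,D^2f)-x\cdot Df.$$
By (2.1), $\langle\nabla f,\nabla h\rangle=-\langle Lf,h\rangle$. In particular, $\nabla f$ and $Lf$ depend only on the class of $f$ in $L^2(\gamma)$.

Let $A$ be the Friedrichs extension of $-L$ and let $T_t=e^{-tA}$. The gradient extends continuously to the form domain, and $P\nabla f=\nabla f$ there. By the chain rule, the form $\|\nabla f\|^2$ is Markovian. Hence $T_t$ preserves positivity [FOT, Theorems 1.4.1 and 3.1.1]. We also have
$$L1=0,\qquad Lx_i=-x_i,\qquad L(x\otimes x)=2P-2\,x\otimes x.\tag{2.2}$$

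For $t>0$ write $a=e^{-t}$ and define the symmetric kernel
$$G_t(x,y)=(1-a^2)^{-n/2}\exp\frac{2a\,x\cdot y-a^2|x|^2-a^2|y|^2}{2(1-a^2)}.$$
The associated operator is
$$G_tf(x)=\int G_t(x,y)f(y)\,d\gamma(y)=\int\frac{e^{-|y-ax|^2/(2(1-a^2))}}{(2\pi(1-a^2))^{n/2}}\,f(y)\,d\|V\|(y).\tag{2.3}$$
If $f\in\mathcal C$, then $G_tf$ is smooth in $(t,x)$, and its derivatives have polynomial bounds in $x$, locally uniformly in $t>0$. This justifies the differentiations below.

Put
$$\xi=D_y\log G_t=\frac{a(x-ay)}{1-a^2}.$$
Direct differentiation gives
$$D_y\xi=-\frac{a^2}{1-a^2}I,\qquad \partial_t\log G_t=|\xi|^2-y\cdot\xi-\frac{na^2}{1-a^2},$$
and
$$(\partial_t-L_y)G_t=|P_y^\perp\xi|^2G_t,\qquad D_xG_t=a(y-\xi)G_t.\tag{2.4}$$

**Lemma 2.1.**

1. *The varifold has multiplicity one almost everywhere, $G_t1\le F$, and for $\gamma$-almost every $x$,*
$$\int_0^\infty\!\!\int|P_y^\perp\xi|^2\,G_t(x,y)\,d\gamma(y)\,dt=\varepsilon.\tag{2.5}$$
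2. *The operator $G_t-T_t$ preserves positivity and has norm at most $\varepsilon$ on $L^2(\gamma)$.*
3. *The operator $A$ has discrete spectrum, and its kernel consists of the constants.*

*Proof.* (1) By (2.1) and (2.4),
$$\partial_tG_t1(x)=\int|P_y^\perp\xi|^2G_t(x,y)\,d\gamma(y)\ge0.$$
By (2.3), $G_t1(x)\to F$ as $t\to\infty$.

Suppose that $V$ has an approximate tangent plane at $x$, with multiplicity $\theta(x)$. Blow up (2.3) about $x$ at scale $\sqrt{1-a^2}$, noting that $|ax-x|/\sqrt{1-a^2}\to0$ as $t\to0$. The volume growth bound controls the tails, so $G_tf(x)\to\theta(x)f(x)$ for bounded continuous $f$. Thus $\theta(x)\le F<2$. Hence $\theta=1$ almost everywhere, and (2.5) follows.

(2) By Schur's test, $G_t$ is bounded on $L^2(\gamma)$. Let $0\le f\in C_c^\infty(\mathbb R^N)$. By (2.4) and the symmetry of the kernel, $(\partial_s-L)G_sf\ge0$. Hence, for $0<s<t$,
$$\frac d{ds}T_{t-s}G_sf=T_{t-s}(\partial_s-L)G_sf\ge0.$$
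As $s\to0$, $G_sf\to f$ boundedly and almost everywhere. Therefore $G_tf\ge T_tf$. By density this holds for all nonnegative $f\in L^2(\gamma)$.

Since $(G_t-T_t)1\le\varepsilon$, the operator $G_t-T_t$ has norm at most $\varepsilon$ on $L^\infty$. The same bound holds on $L^1$ by symmetry, and on $L^2$ by interpolation.

(3) We have
$$G_t(x,y)^2\le(1-a^2)^{-n}\exp\Big(\frac a{1+a}(|x|^2+|y|^2)\Big),\qquad \frac a{1+a}<\frac12.$$
So $G_t\in L^2(\gamma\otimes\gamma)$, and $G_t\to1$ in that space as $t\to\infty$. By (2), $T_t$ has a kernel lying between $0$ and $G_t$. It is therefore Hilbert–Schmidt, and the spectrum of $A$ is discrete.

If $Af=0$ and $\int f\,d\gamma=0$, then $(1-\varepsilon)\|f\|^2\le\langle G_tf,f\rangle\to0$ as $t\to\infty$. Hence $f=0$. ∎

### 2.2. Approximate commutation

**Lemma 2.2.** *For $f$ in the domain of $A$, set*
$$b_f(t)=e^t\langle G_tf,Af\rangle-\langle G_t\nabla f,\nabla f\rangle.$$
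*Then*
$$\int_0^\infty b_f(t)^2\,dt\le F\varepsilon\,\|f\|^2\|\nabla f\|^2.$$

*Proof.* Let $h\in\mathcal C$. Apply (2.1) in the variable $y$ to $G_t(x,y)h(y)$ times a constant vector. This gives
$$\int y\,G_t(x,y)h(y)\,d\gamma(y)=\int\big(\nabla h(y)+h(y)P_y\xi\big)G_t(x,y)\,d\gamma(y).$$
Combining this with the second identity in (2.4), we obtain
$$e^tD(G_th)(x)=G_t\nabla h(x)-\int P_y^\perp\xi\;h(y)\,G_t(x,y)\,d\gamma(y).$$
Pair this identity with $\nabla f$. Because $\nabla f$ is tangential, $\langle D(G_th),\nabla f\rangle=\langle G_th,Af\rangle$. Cauchy–Schwarz for the measure $G_t\,d\gamma\,d\gamma$, together with $G_t1\le F$, now gives
$$\big|e^t\langle G_th,Af\rangle-\langle G_t\nabla h,\nabla f\rangle\big|^2\le F\|h\|^2\iint|\nabla f(x)|^2\,|P_y^\perp\xi|^2\,G_t\,d\gamma(y)\,d\gamma(x).$$
By (2.5), the integral of the right side over $t\in(0,\infty)$ is $F\varepsilon\|h\|^2\|\nabla f\|^2$. Let $h\to f$ in the form norm and apply Fatou's lemma. ∎

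We need one numerical fact. The function
$$m(\alpha)=\frac79(1-\alpha)-\frac1{15}\Big(1+\frac1\alpha\Big)=\frac{32-35\alpha-3/\alpha}{45}$$
is concave and is positive at $1/8$ and $3/4$, so it is positive between them. Expanding the square and using $\log6>1.7917$,
$$J:=\int_{1/8}^{3/4}m(\alpha)^2\frac{d\alpha}\alpha=\frac{1234\log6+\frac{42875}{128}-2400}{2025}>\frac{145}{2025}>\frac{16}{225}\ge F\varepsilon.\tag{2.6}$$

### 2.3. Conclusion of the proof

**Step 1: the least positive eigenvalue $\sigma$ of $A$ is at least $1$.**

Suppose that $\sigma<1$. Let $Af=\sigma f$ with $\|f\|=1$, so that $\|\nabla f\|^2=\sigma$. By (2.2), $f$ is orthogonal to each $x_i$. The $i$-th component of $\int\nabla f\,d\gamma$ is therefore
$$\langle\nabla f,\nabla x_i\rangle=\langle f,x_i\rangle=0.$$
Put $\alpha=e^{-\sigma t}$. Since $\nabla f$ has mean zero, $\langle T_t\nabla f,\nabla f\rangle\le\alpha\sigma$. Lemma 2.1(2) then gives
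$$b_f(t)\ge\sigma\big[e^t(\alpha-\varepsilon)-\alpha-\varepsilon\big].$$
If $\alpha\in[1/8,3/4]$, then $\alpha>\varepsilon$. Also $e^t\ge1/\alpha$. For these $\alpha$,
$$b_f(t)\ge\sigma\big[1-\alpha-\varepsilon(1+1/\alpha)\big]\ge\sigma\,m(\alpha).$$
Since $|dt|=d\alpha/(\sigma\alpha)$, we get $\int b_f^2\,dt\ge\sigma J>\sigma F\varepsilon$. This contradicts Lemma 2.2.

**Step 2: the tangent plane has small variance.**

Define
$$\bar P=\frac1F\int P\,d\gamma,\qquad \tau=\frac1F\|P-\bar P\|^2=\operatorname{tr}(\bar P-\bar P^2).$$
We claim that
$$\big(\log2-\tfrac12\big)\tau\le\varepsilon.\tag{2.7}$$

By (2.2),
$$C_t:=T_t(x\otimes x)-a^2\,x\otimes x=2\int_0^te^{-2(t-s)}T_sP\,ds.$$
By Step 1,
$$\langle P^\perp,T_sP\rangle=\|P\|^2-\langle P,T_sP\rangle\ge(1-e^{-s})F\tau.$$
Integrating in $s$ gives $\langle P^\perp,C_t\rangle\ge(1-a)^2F\tau$.

Fix $t$. Polynomials of degree at most two form a finite-dimensional space. So, by Lemma 2.1(2), for almost every $y$ the inequality $G_tq(y)\ge T_tq(y)$ holds simultaneously for all nonnegative such polynomials $q$. Take $q(x)=|P_y^\perp(x-ay)|^2$. Using $T_t1=1$ and $T_tx_i=ax_i$, we find
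$$\int|P_y^\perp(x-ay)|^2G_t(x,y)\,d\gamma(x)\ge\operatorname{tr}\big(P_y^\perp C_t(y)\big).$$
Now integrate (2.5) in $x$ and use Fubini's theorem:
$$F\varepsilon\ge\int_0^\infty\frac{a^2}{(1-a^2)^2}\langle P^\perp,C_t\rangle\,dt\ge F\tau\int_0^1\frac{a\,da}{(1+a)^2}=F\tau\big(\log2-\tfrac12\big).$$
This proves (2.7). Since $\log2-\frac12>0.193$, it follows that $\tau<28/81$.

**Step 3: $\tau=0$.**

Suppose that $\tau>0$. Let $p=p_1\le\dots\le p_d\le1$ be the positive eigenvalues of $\bar P$. They sum to $n$, and $\tau=\sum p_i(1-p_i)$. Hence $d\ge n+1$ and
$$\tau\ge p\sum_i(1-p_i)=p(d-n).$$
In particular, $p<1/2$. If $d\ge n+2$, then $\tau\ge2p$. If $d=n+1$, then $\sum_{i\ge2}(1-p_i)=p$, so $p_i\ge1-p$ for $i\ge2$, and $\tau\ge2p(1-p)$. In both cases $2p(1-p)<28/81$. Therefore
$$0<p<\tfrac29 .$$

Let $\omega$ be a unit vector with $\bar P\omega=p\omega$, and set $f(x)=x\cdot\omega/\sqrt{Fp}$. Then $Af=f$ and $\nabla f=P\omega/\sqrt{Fp}$, so $\|f\|=\|\nabla f\|=1$. The projection of $\nabla f$ onto the constant vector fields is $p\omega/\sqrt{Fp}$, whose squared $L^2(\gamma)$ norm is $p$. By Step 1,
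$$\langle T_t\nabla f,\nabla f\rangle\le p+(1-p)a.$$
Lemma 2.1(2) now gives
$$b_f(t)\ge\frac{a-\varepsilon}a-p-(1-p)a-\varepsilon=(1-p)(1-a)-\varepsilon\Big(1+\frac1a\Big)\ge m(a).$$
Thus $\int b_f^2\,dt\ge J>F\varepsilon$, again contradicting Lemma 2.2.

So $\tau=0$, and $P$ is almost everywhere the projection onto a fixed $n$-plane $E$ through the origin. For $\omega\perp E$, (2.1) gives
$$\int(x\cdot\omega)^2\,d\gamma=\int|P\omega|^2\,d\gamma=0.$$
Hence $V$ is supported in $E$, and $H=-x^\perp=0$. By the constancy theorem and Lemma 2.1(1), $V$ is $E$ with multiplicity one. ∎

## 3. Proof of Theorem 3

### 3.1. The local monotonicity formula

Write $K=K_{n,\kappa}$ and $\ell=\log K$, with primes denoting $\rho$-derivatives. Let $c(\rho)=\kappa\coth(\kappa\rho)$, or $1/\rho$ if $\kappa=0$. Then $\partial_tK=K''+(n-1)cK'$. We use the following facts, for which see [BB, Sections 3–5].

* **(K1)** For $\rho>0$ we have $\ell'<0$. The quantity $\ell''-c\ell'$ vanishes if $\kappa=0$ and is positive for $\rho>0$ if $\kappa>0$ [B1, Zha].
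* **(K2)** For $t$ in a compact subset of $(0,\infty)$, $K+|K'|\le Ce^{-\rho^2/C}$. Also $K(R,R)\ge e^{-CR}$ for $R\ge1$ [DM].
* **(K3)** $s^nK(s^2,s\rho)\to(4\pi)^{-n/2}e^{-\rho^2/4}$ locally uniformly as $s\to0$.

By (K1) and (K2), every Radon measure satisfies
$$\mu(B_R)\le\lambda^\kappa[\mu]\,e^{CR}\qquad(R\ge1).\tag{3.1}$$

From now on $\nabla$ is the connection of $M$, and $\operatorname{tr}_P$ is the trace over the tangent plane. We use integral Brakke flows as defined in [W3], with empty boundary. Thus $H$ is normal, $1+|H|^2$ is locally integrable in spacetime, and
$$\Big[\int u\,d\mu_t\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_tu+H\cdot\nabla u-u|H|^2\big)\,d\mu_t\,dt\tag{3.2}$$
for all nonnegative compactly supported $C^1$ functions $u$.

Fix $(x_0,t_0)$. Put $\rho=d(\cdot,x_0)$ and, for $t<t_0$,
$$\Phi=K(t_0-t,\rho),\qquad Z=H-\nabla^\perp\log\Phi,\qquad S=\nabla^2\rho-c(\rho)(g-d\rho^2).$$
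Hessian comparison gives $S\ge0$. As in [BB, Lemma 5.2], the equation for $K$ gives
$$\partial_t\Phi+\operatorname{tr}_P\nabla^2\Phi+\frac{|\nabla^\perp\Phi|^2}\Phi=-Q\Phi,$$
where
$$Q=(\ell''-c\ell')|\nabla^\perp\rho|^2-\ell'\operatorname{tr}_PS\ge0.\tag{3.3}$$

Let $\psi\ge0$ be $C^2$ with compact support, and let $t_1<t_2<t_0$. Put $u=\psi\Phi$ in (3.2) and add the first variation identity for the vector field $\psi\nabla\Phi$. This gives
$$\Big[\int\psi\Phi\,d\mu_t\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\partial_t\psi+\nabla\psi\cdot(Z+\nabla\log\Phi)-\psi(|Z|^2+Q)\Big)\Phi\,d\mu_t\,dt.\tag{3.4}$$
Subtracting the first variation identity for $\Phi\nabla\psi$ gives
$$\Big[\int\psi\Phi\,d\mu_t\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\partial_t\psi-\operatorname{tr}_P\nabla^2\psi-\psi(|Z|^2+Q)\Big)\Phi\,d\mu_t\,dt.\tag{3.5}$$

To prove that $\lambda^\kappa[\mu_{t_2}]\le\lambda^\kappa[\mu_{t_1}]$, we may assume that $\lambda^\kappa[\mu_{t_1}]<\infty$. It suffices to show that, for all $x_0$ and all $t_0>t_2$,
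$$\int\Phi\,d\mu_{t_2}\le\int\Phi\,d\mu_{t_1}.\tag{3.6}$$

### 3.2. Condition (b)

By mollification, choose a smooth nondecreasing $\tilde k$ with $k(r)\le\tilde k(r)\le k(r+1)$. Let $h\ge0$ be a smooth function on $M$ equal to $\int_1^r ds/\tilde k(s)$ for $r\ge2$. Then $h$ is proper.

Since $\nabla^2r\ge0$ and $\tilde k'\ge0$, we have $\operatorname{tr}_P\nabla^2h\le\Delta r/\tilde k(r)\le1$ along the flow outside $B_2$. Hence $\operatorname{tr}_P\nabla^2h\le C$ along the whole flow.

Following Ecker's localization [E], take
$$\psi=\Big(1-\frac{h+Ct}R\Big)_+^3.$$
This is a convex nonincreasing function of $h+Ct$, so $\partial_t\psi-\operatorname{tr}_P\nabla^2\psi\le0$. Apply (3.5) and let $R\to\infty$. Monotone convergence gives (3.6).

### 3.3. Condition (a)

We first adapt Grigor'yan's iteration [G, Section 9] to propagate exponential volume growth. Put
$$W=\exp\big(-\beta\sqrt{1+r^2}-\beta^2t\big),\qquad\nu_t=W\mu_t.$$
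By (3.1), we can choose $\beta>0$ so that $\nu_{t_1}(M)<\infty$.

Let $0\le\zeta\le1$ be a smooth cutoff that equals $1$ on $B_{3R/2}$, is supported in $B_{2R}$, and satisfies $|\nabla\zeta|\le3/R$. On an interval $[s,s+\delta]\subset[t_1,t_2]$, set
$$w=-\frac{(r-R)_+^2}{2(s+2\delta-t)},\qquad u=\zeta^2e^wW.$$
Then $\partial_tw+\frac12|\nabla w|^2=0$ and $|\nabla\log W|\le\beta$. Completing the square in $H$ and using $|X+Y+Y'|^2\le4|X|^2+2|Y|^2+4|Y'|^2$, the integrand in (3.2) is at most
$$\partial_tu+e^wW\Big|\nabla\zeta+\tfrac12\zeta\nabla w+\tfrac12\zeta\nabla\log W\Big|^2\le4e^wW|\nabla\zeta|^2.$$
We have $W\le1$, and $w\le-R^2/(16\delta)$ on the support of $\nabla\zeta$. Consequently,
$$\nu_{s+\delta}(B_R)\le\nu_s(B_{2R})+36R^{-2}\qquad\text{if }\ \delta\le\delta(R):=\frac{R^2}{16\log v(2R)}.$$

Since $v$ is nondecreasing, (a) implies $\sum_{j\ge0}\delta(2^jR)=\infty$. Starting at any $t\in[t_1,t_2]$, we can therefore step back to $t_1$ in finitely many steps, doubling the radius each time. This gives
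$$\nu_t(B_R)\le\nu_{t_1}(M)+48R^{-2}.$$
Letting $R\to\infty$, we obtain $\nu_t(M)\le\nu_{t_1}(M)$. By (K2), it follows that
$$\int_{t_1}^{t_2}\!\!\int(\Phi+|\nabla\Phi|)\,d\mu_t\,dt<\infty.$$

Now take $\psi=\zeta^2$ in (3.4). The integrand is at most $|\nabla\zeta|^2\Phi+2|\nabla\zeta||\nabla\Phi|$, whose integral tends to zero as $R\to\infty$. This proves (3.6).

Conversely, suppose that the entropy is nonincreasing and initially finite. Then (3.1) gives $\log v(R)=O(R)$, so (a) holds. ∎

**Sharpness.** We adapt the example in [BB, Remark 5.5]. For $\eta>0$, give $\mathbb R^{n+1}$ the metric $dr^2+\phi(r)^2g_{\mathbb S^n}$, where
$$\phi(r)=r\exp\big(r^2\log^{1+\eta}(e+r^2)\big).$$
Since $\phi''\ge0$ and $\phi'\ge1$, this is a Cartan–Hadamard manifold. Centered spheres move by $\dot R=-n\phi'(R)/\phi(R)$, so they arrive from infinity in finite time. This produces a Brakke flow with $\mu_0=0$ whose entropy later becomes positive. Here, for large radii,
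$$\log v(R)=O(R^2\log^{1+\eta}R),\qquad\Delta r=O(r\log^{1+\eta}r),\qquad\mathrm{Ric}\ge-Cr^2\log^{2+2\eta}r.$$
With $\eta=0$, any one of these bounds implies monotonicity by Theorem 3.

## 4. Proof of Theorem 1

### 4.1. Compactly supported flows

Let $(\mu_t)_{t\ge0}$ be an integral Brakke flow that starts at $\Sigma$ and is supported in a fixed compact set. Choose $R$ with $\Sigma\subset B_R$. Since $\operatorname{tr}_P\nabla^2r^2\ge2n$, formula (3.2) and the first variation formula show that $\int(r^2+2nt-R^2)_+^3\,d\mu_t$ is nonincreasing. Thus
$$\operatorname{spt}\mu_t\subset\{r^2+2nt\le R^2\}.\tag{4.1}$$

Let $(x_0,T)$, with $T>0$, lie in the spacetime support of the flow. By the standard blow-up theory [W1, W3], tangent flows at $(x_0,T)$ exist. For $t<0$ each has the form $\sqrt{-t}\,V$, where $V$ is a shrinker and $F[V]$ is the Gaussian density $\Theta(x_0,T)\ge1$.

Center $\Phi$ at $(x_0,T)$ and rescale in normal coordinates at $x_0$. Fact (K3) and lower semicontinuity under weak convergence give the first inequality below, and (3.5) gives the second:
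$$\Theta(x_0,T)\le\lim_{t\uparrow T}\int\Phi\,d\mu_t\le\int_\Sigma\Phi(0,\cdot)\le\lambda^\kappa[\Sigma].\tag{4.2}$$

### 4.2. Proof of (a)

Suppose that $\lambda^\kappa[\Sigma]\le16/15$, and run the classical mean curvature flow from $\Sigma$. By (4.1), applied on compact time intervals, the flow stays in a fixed ball and has a finite maximal time $T$. Its entropy stays below $2$, so it stays embedded.

By White's local regularity theorem [W2], the curvature is bounded near every point $(x,T)$ of Gaussian density at most $1$. Since $T$ is maximal, there is a point with $\Theta(x_0,T)>1$. By (4.2), a tangent flow there gives a shrinker with $1<F[V]\le16/15$. This contradicts Theorem 2. ∎

### 4.3. The inequality in (b)

We follow the idea of [BW] of blowing up at the extinction time. A Brakke flow is *unit-regular* if it is smooth, with multiplicity one, in a full spacetime neighborhood of each point of Gaussian density $1$. We use these published results.

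* **(F1)** Elliptic regularization in a large geodesic ball, whose boundary is strictly convex, gives a unit-regular integral Brakke flow $(\mu_t)_{t\ge0}$ starting at $\Sigma$. It stays in that ball and agrees with the classical flow for a short time. Unit-regularity passes to limits, and in particular to tangent flows [I, W2, W3].
* **(F2)** A codimension-one shrinker satisfies $\lambda[V]=F[V]$; see [CM1] and, for varifolds, [Zhu, Section 1].
* **(F3)** Suppose that a Brakke flow in $\mathbb R^{n+1}$ equals $\sqrt{-t}\,V$ for $t<0$, with $V$ a shrinker. If $y\ne0$, its tangent flows at $(y,0)$ are, at negative times, invariant under translation along $y$ [BW, Lemma 4.4].
* **(F4)** For $m\ge2$, a compactly supported $m$-dimensional shrinker in $\mathbb R^{m+1}$ has entropy at least $\Lambda_m$. A smooth closed embedded hypersurface of $\mathbb R^{m+1}$ with entropy $\Lambda_m$ is a round sphere [Zhu, Theorems 2.6 and 0.1].

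Zhu works with connected supports. This is no restriction here, since a shrinker with disconnected support is a sum of two shrinkers and so has $F\ge2$.

We may assume that $\lambda^\kappa[\Sigma]<3/2$, because $\Lambda_n<3/2$. Take the flow in (F1). By (4.1) its spacetime support is compact. Choose a point $(x_0,T)$ of the support with $T$ maximal; then $T>0$. We claim that
$$\Theta(x_0,T)\ge\Lambda_n.\tag{4.3}$$

Call an $n$-dimensional shrinker $V$ in $\mathbb R^{n+1}$ *terminal* if some unit-regular integral Brakke flow, defined for all real $t$, equals $\sqrt{-t}\,V$ for $t<0$ and vanishes for $t>0$. A tangent flow at $(x_0,T)$ gives a terminal shrinker with $F=\Theta(x_0,T)$.

Among terminal shrinkers with $F\le\Theta(x_0,T)$, choose one that splits, after a rotation, as $V=\mathbb R^j\times V'$ with $j$ maximal. Note that $F[V]<3/2$ by (4.2). If $j=n$, then $V$ is a multiplicity-one plane. Unit-regularity then prevents the flow from vanishing for $t>0$, a contradiction. So $V'$ is a shrinker of dimension $m=n-j\ge1$, and $\lambda[V']=F[V']=F[V]$.

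The support of $V'$ is compact. Otherwise, choose $y_i\in\{0\}\times\operatorname{spt}V'$ with $|y_i|\to\infty$ and $y_i/|y_i|\to y$. The points $(y_i/|y_i|,-|y_i|^{-2})$ lie in the spacetime support of the flow associated with $V$, and hence so does $(y,0)$. By (F1), a tangent flow there gives another terminal shrinker. By Huisken's monotonicity formula and (F2), its Gaussian area is at most $F[V]$. By (F3), it splits off $\mathbb R^j\oplus\mathbb Ry$. This contradicts the maximality of $j$.

Suppose that $m=1$. Since $\lambda[V']<3/2$, every tangent cone of $V'$ is a multiplicity-one line. By Allard's theorem, $V'$ is a smooth closed embedded shrinking curve. It is then a circle [AL], which is impossible because $\Lambda_1>3/2$.

Hence $m\ge2$, and (F4) gives
$$\Theta(x_0,T)\ge\lambda[V']\ge\Lambda_m\ge\Lambda_n.$$
This proves (4.3). By (4.2), $\lambda^\kappa[\Sigma]\ge\Lambda_n$.

### 4.4. The case of equality

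Suppose that $\lambda^\kappa[\Sigma]=\Lambda_n$. By (4.3), equality holds throughout (4.2). Apply (3.5), with $\psi=1$ near the flow, on the initial interval where the flow is smooth. By continuity,
$$Z=0\quad\text{and}\quad Q=0\qquad\text{on }\Sigma\setminus\{x_0\}\text{ at time }0.$$

At a point of $\Sigma$ farthest from $x_0$ we have $|\nabla^\perp\rho|=1$. So (3.3) and (K1) force $\kappa=0$. They also give $\operatorname{tr}_{T\Sigma}S=0$. Since $S\ge0$, its kernel contains $T\Sigma$. Its kernel always contains $\nabla\rho$. Therefore $S=0$ wherever $\nabla\rho$ is transverse to $\Sigma$.

Suppose that a unit-speed ray $s\mapsto\exp_{x_0}(s\omega)$ meets $\Sigma$ transversally at $s=s_0>0$. Let $Y$ be a nonzero normal Jacobi field along it with $Y(0)=0$. The function $|Y|$ is convex because $\sec_g\le0$. At $s_0$, the equation $S=0$ gives
$$|Y|'(s_0)=|Y(s_0)|/s_0.$$
A convex function that vanishes at $0$ and satisfies this identity is linear on $[0,s_0]$. So $|Y(s)|=s|Y'(0)|$ there. With the Gauss lemma, this shows that $d\exp_{x_0}$ is an isometry at $s\omega$ for $0\le s\le s_0$.

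Let $\Omega$ be the closure of the union of the bounded components of $M\setminus\Sigma$. It contains $\Sigma$, by the Jordan–Brouwer theorem. A ray from $x_0$ through a point of a bounded component must later meet $\Sigma$. By Sard's theorem, almost every ray from $x_0$ meets $\Sigma\setminus\{x_0\}$ only transversally. By continuity, $\exp_{x_0}^*g$ therefore equals the Euclidean metric on all of $\Omega'=\exp_{x_0}^{-1}(\Omega)$.

Since $\Omega'$ is the closure of an open set, the two metrics agree to first order along $\Sigma'=\exp_{x_0}^{-1}(\Sigma)$. The equation $Z=0$ thus becomes the Euclidean equation $H=-x^\perp/(2T)$. So $\Sigma'/\sqrt T$ is a smooth closed shrinker with Gaussian area
$$\int_\Sigma\Phi(0,\cdot)=\Lambda_n.$$
By (F2) and (F4), it is a round sphere. Hence $\Omega$ is isometric to a Euclidean ball with boundary $\Sigma$.

Conversely, suppose that $\Sigma$ bounds a domain $\Omega$ isometric to a closed Euclidean ball. Straight segments in $\Omega$ are geodesics of $M$, hence minimizing. So $\Omega$ is convex, and distances between its points are Euclidean. Replacing a center $x_0\notin\Omega$ by its nearest point in $\Omega$ does not increase its distance to any point of $\Sigma$. The supremum defining $\lambda^0[\Sigma]$ may therefore be taken over $x_0\in\Omega$, where it equals $\Lambda_n$. ∎
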